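# Sharp decay of bounded solutions of the two-species Vlasov–Poisson–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-species Vlasov–Poisson–Boltzmann system for hard spheres in $\mathbb R^3$. Every global solution with finite free energy and a uniform bound $F_\pm\le M\langle v\rangle^{-k}$, $k>9$, becomes neutral exponentially fast. No smallness, regularity or lower bound is assumed. The disparity between the species and the electric field decay with every exponent below the decay rate $\lambda_*$ of the linearized problem. No exponent above $\lambda_*$ is valid, even for small smooth data. The total density is exponentially close to a smooth function which converges to equilibrium at the rates of the heat equation. Bounded global solutions exist for data of any amplitude whose free energy is small enough.

## 1. Introduction

Consider ions and electrons of equal mass which collide as hard spheres and move in their own electrostatic field. Their densities $F_\pm(t,x,v)\ge0$, $x,v\in\mathbb R^3$, obey
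$$\mathcal T_\pm F_\pm=Q(F_\pm,F),\qquad \mathcal T_\pm=\partial_t+v\cdot\nabla_x\pm E\cdot\nabla_v,\qquad E=E[G]:=\nabla\Delta^{-1}\rho. \tag{1.1}$$
Here $F=F_++F_-$ is the total density, $G=F_+-F_-$ is the disparity, and $\rho=\int G\,dv$ is the charge. We write $j=\int vG\,dv$ for the current. The collision operator is $Q(a,b)=Q^+(a,b)-a\nu[b]$, where
$$Q^+(a,b)=\int_{\mathbb R^3\times\mathbb S^2}|(v-v_*)\cdot e|\,a(v')b(v_*')\,dv_*de,\qquad \nu[b]=2\pi\int|v-v_*|\,b(v_*)\,dv_*,$$
and $v'=v-[(v-v_*)\cdot e]e$, $v_*'=v+v_*-v'$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\nu=\nu[\mu]\sim\langle v\rangle$, and $\nu_0=\min\nu=4\sqrt{2\pi}$. For a pair $z=(z_+,z_-)$ put $z_\Sigma=z_++z_-$ and $z_\Delta=z_+-z_-$. The perturbation $u_\pm=F_\pm-\mu/2$ satisfies
$$(\mathcal T_\pm+\nu)u_\pm=(Ku)_\pm\mp\tfrac12E\cdot\nabla\mu+Q(u_\pm,u_\Sigma),\qquad (Kz)_\pm=Q^+(z_\pm,\mu)+\tfrac12Q(\mu,z_\Sigma). \tag{1.2}$$
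For smooth solutions we also write $F=\mu+\sqrt\mu f$ and $G=\sqrt\mu g$. We put
$$\Gamma(a,b)=\mu^{-1/2}Q(\sqrt\mu a,\sqrt\mu b),\qquad \mathcal L_2=-\Gamma(\cdot,\sqrt\mu),\qquad \mathcal L_1=\mathcal L_2-\Gamma(\sqrt\mu,\cdot),$$
and denote by $\mathbf P$ the orthogonal projection of $L^2_v$ onto $\ker\mathcal L_1$.

The linearized equation for the disparity,
$$(\partial_t+v\cdot\nabla_x)G+E[G]\cdot\nabla\mu=Q(G,\mu), \tag{1.3}$$
generates a semigroup $U(t)$ on the Hilbert space $\mathcal Y$ with $\|G\|_{\mathcal Y}^2=\|G/\sqrt\mu\|_{L^2}^2+\|E[G]\|_{L^2}^2$. Its decay rate is
$$\lambda_*=\sup\Big\{\lambda:\ \sup_{t\ge0}e^{\lambda t}\|U(t)\|_{\mathcal Y\to\mathcal Y}<\infty\Big\}.$$
By Lemma A.4, $0<\lambda_*\le16\sqrt\pi/3<\nu_0$.

**Notation.** We fix $k>9$ and write $\mathbf F=(F_+,F_-)$. The symbol $\|\cdot\|$ is the $L^2$ norm in $x$ or in $(x,v)$, and $|\cdot|_2$ is the $L^2_v$ norm. For a weight $\omega(v)$, let $\|z\|_\omega=\|\omega z\|$ and $|z|_\omega=|\omega z|_2$. We set
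$$\|z\|_{\infty,m}=\|\langle v\rangle^mz\|_{L^\infty},\qquad \|z\|_{2,5}=\|\langle v\rangle^5z\|,\qquad |z|_*=|\langle v\rangle^3z|_2,$$
$$\|z\|_{H^n_m}^2=\sum_{|\alpha|\le n}\|\langle v\rangle^m\partial^\alpha_{x,v}(z/\sqrt\mu)\|^2.$$
Additional weights in the last norm are placed outside the derivatives. The sup norm of a pair is the larger of the two sup norms. Constants $C_0$ may depend on the solution. The free energy is
$$\mathcal H(t)=\sum_\pm\iint\Big(F_\pm\log\frac{2F_\pm}\mu-F_\pm+\frac\mu2\Big)dx\,dv+\frac12\|E\|^2.$$
A *solution* is a nonnegative, weakly continuous distributional solution of (1.1) for which $\|\mathbf F\|_{\infty,k}+\|\langle v\rangle^3u\|+\|E\|$ is locally bounded in time.

Global classical solutions near Maxwellians go back to Guo [G1, G2] and, for two species in the whole space, to Strain [S]. Wang [W] discovered that $G$ and $E$ decay exponentially although $F-\mu$ decays only algebraically. That result requires $(f,g)$ to be small in $H^N_{x,v}$ for large $N$, and also in a velocity-weighted norm. Li, Yang and Zhong [LYZ] analyzed the spectrum and proved that the rate $t^{-3/4}$ is optimal. Tan, Xu and Zhao [TXZ] recently identified the leading profile of $f$. Both papers treat small, smooth, integrable perturbations. None of these results determines the exponential rate.

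Less restrictive hypotheses have been reached in bounded geometries. Small data of low regularity are treated in [CKL, DD], and polynomial tails without angular cutoff in [CDL]. Jiang, Wang and Xiong [JWX] allow large amplitude on the torus, for Lipschitz, nearly neutral data with Gaussian tails, small entropy and small $L^1_xL^\infty_v$ norm. For large solutions with uniform Sobolev bounds, the method of Desvillettes and Villani [DV] was adapted to the Vlasov–Poisson–Boltzmann system in [LJY]. See Lee [Le] for the trend to equilibrium of rough solutions of the field-free equation on the torus.

Our first result supplies global solutions without derivatives or near neutrality.

**Theorem 1.1.** *Let $F_\pm(0)\ge0$, $\|\mathbf F(0)\|_{\infty,k}\le M_0$ and $\mathcal H(0)<\infty$.*

*(i) A solution exists on an interval whose length depends only on $M_0$ and a bound for $\mathcal H(0)$. If $\|\nabla_{x,v}\mathbf F(0)\|_{\infty,k-1}<\infty$, the solution is unique.*

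*(ii) There is $\varepsilon(M_0)>0$ such that, if $\mathcal H(0)\le\varepsilon(M_0)$, every solution extends to a global one, and $\sup_t\|\mathbf F(t)\|_{\infty,k}\le C(M_0)$.*

The main result has no smallness assumption.

**Theorem 1.2.** *Let $\mathbf F$ be any global solution with $\mathcal H(0)<\infty$ and $\sup_t\|\mathbf F(t)\|_{\infty,k}<\infty$. Then $\|F(t)-\mu\|_{2,5}\to0$, and for every $0<\lambda<\lambda_*$,*
$$\|G(t)\|_{\infty,k}+\|G(t)\|_{2,5}+\|E(t)\|_{L^2\cap L^\infty}\le C_0e^{-\lambda t}. \tag{1.4}$$
*Let $\Pi_r$ be the projection on spatial frequencies $|\xi|\le r$, and let $s\in[0,3/2]$ satisfy*
$$\sup_{0<r\le1}r^{-s}\|\Pi_r(F(0)-\mu)\|_{2,5}<\infty. \tag{1.5}$$
*This is automatic for $s=0$. Then for every $n$ there is a function $\psi$ such that*
$$\|F-\mu-\sqrt\mu\psi\|_{\infty,k}+\|F-\mu-\sqrt\mu\psi\|_{2,5}\le C_0e^{-\lambda t},\qquad \|\nabla_x^\ell\psi\|\le C_0(1+t)^{-\frac{\ell+s}2}\quad(0\le\ell\le n). \tag{1.6}$$
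*Moreover,*
$$\|F(t)-\mu\|_{2,5}\le C_0(1+t)^{-s/2},\qquad\|F(t)-\mu\|_{\infty,k}\le C_0(1+t)^{-3/4-s/2}. \tag{1.7}$$

For the last result we recall the solutions of [W, Theorem 1.1 and Section 2.3]. Here $N\ge5$ is a large integer, and the energy $\mathcal E_N\sim\|(f,g)\|^2_{H^N_{x,v}}+\|E\|_{H^{N+1}}^2$ is initially small. These solutions are global and satisfy $\mathcal E_N'+\mathcal D_N\le0$. The quantity $\mathcal D_N+\|\mathbf Pf\|^2$ controls both $\mathcal E_N$ and $\|\nu^{1/2}u\|^2_{H^N_0}$.

**Theorem 1.3.** *(i) Let $F_\pm\ge0$ be such a solution, let $\lambda<\lambda_*$, and let (1.5) hold with $s\in[0,3/2]$. Then*
$$\|g(t)\|_{H^N_{x,v}}+\|E(t)\|_{H^{N+1}}\le C_0e^{-\lambda t},$$
$$\|\nabla_x^\ell f(t)\|+(1+t)^{1/2}\|\nabla_x^\ell(\mathbf I-\mathbf P)f(t)\|\le C_0(1+t)^{-\frac{\ell+s}2}\qquad(0\le\ell\le N).$$

*(ii) For every $\lambda>\lambda_*$ there are such solutions, with $\mathcal E_N(0)$ arbitrarily small, for which $e^{\lambda t}(\|G(t)\|+\|E(t)\|)$ is unbounded.*

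**Remark 1.4.** Theorem 1.3 removes the weighted hypothesis of [W] and gives exponential decay at the top order, where [W] has an algebraic rate. It also extends the algebraic rates to $\ell=N$ and $s=3/2$. Condition (1.5) holds if $f(0)\in L^2_v\dot H^{-s}_x$, and it holds with $s=3/2$ if $f(0)\in L^2_vL^1_x$. The range of $s$ cannot be enlarged: by [TXZ], a nonzero initial field produces a $t^{-3/4}$ tail even when $F(0)=\mu$.

**Remark 1.5.** We do not prove boundedness when $\mathcal H(0)$ is large. For $G=0$ this is the large-data regularity problem for the Boltzmann equation. We also do not prove uniqueness for merely bounded data; Theorem 1.2 applies to every bounded solution. The constants $C_0$ involve a compactness argument, and $k>9$ is not claimed to be optimal.

The proof has three parts.

First, the $L^2$–$L^\infty$ method [G3] and its large-amplitude form [DHWY, DW] change variables from velocity to position along characteristics. This normally requires $\nabla E\in L^\infty$, and hence derivatives of $\mathbf F$. Lemma A.2 needs only $\nabla E\in L^4_{\rm loc}$. It uses maximal functions in the manner of Crippa and De Lellis [CD].

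Second, entropy dissipation and the rigidity of local Maxwellian solutions, in the spirit of [DeD], combine with that lemma to give $u(t)\to0$ uniformly.

Third, the term $E\cdot\nabla_vF$ in the equation for $G$ cannot be estimated for rough $F$. We therefore split $u=\varphi+h$, where $\varphi$ is smooth and $h$ decays exponentially, and keep $E\cdot\nabla_vh$ in the transport operator. The splitting follows the idea of [Ca, GMM]. Our coupling operator smooths in both $x$ and $v$ and acts as a feedback term, as in [AOT].

The appendix contains the analytic tools.

## 2. Pointwise estimates and proof of Theorem 1.1

### 2.1. Basic estimates

The field of a solution is continuous, and log-Lipschitz in $x$. Elliptic estimates and conservation of charge give
$$\begin{gathered}\|E\|_{L^\infty}\lesssim\|\rho\|_{L^\infty}^{3/5}\|E\|^{2/5},\qquad \partial_tE=-\nabla\Delta^{-1}\nabla\cdot j,\\ \|\nabla E\|_{L^4(B(x,L))}\le C_L\big(\|\rho\|_{L^4(B(x,2L))}+\|E\|_{L^\infty}\big).\end{gathered} \tag{2.1}$$
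All forces below are bounded and have this regularity. Their characteristics are unique and preserve measure. Locally bounded solutions of the associated transport equations may be integrated along characteristics and obey the chain rule [DL2].

**Lemma 2.1.** *Let $\mathbf F,\tilde{\mathbf F}\ge0$ solve the kinetic equations in (1.1) with prescribed forces $E,\tilde E$, and let both be bounded by $M$ in $\|\cdot\|_{\infty,k}$. Then $Z(t)=\sup_{\tau\le t}\|\mathbf F(\tau)\|_{\infty,k}$ satisfies*
$$Z(t)\le CZ(0)+C\int_0^t\Big(\sup_x|\mathbf F|_*+\|E\|_{L^\infty}\Big)Z\,d\tau,\qquad C=C(k). \tag{2.2}$$
*If also $\|\nabla_v\tilde{\mathbf F}\|_{\infty,k-1}+\|E\|_{L^\infty}\le M$, then*
$$\|(\mathbf F-\tilde{\mathbf F})(t)\|_{2,5}^2\le C_Me^{C_Mt}\Big(\|(\mathbf F-\tilde{\mathbf F})(0)\|_{2,5}^2+\int_0^t\|E-\tilde E\|^2d\tau\Big). \tag{2.3}$$

*Proof.* Put $\theta_m=6/(m-2)$, so that $\theta_k<\theta_{k-1}<1$. By (A.2),
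$$\langle v\rangle^kQ^+(F_\pm,F)\le\big(\theta_k\nu[F]+C|\mathbf F|_*\big)\|\mathbf F\|_{\infty,k}. \tag{2.4}$$
Integrate the equation for $\langle v\rangle^kF_\pm$ along characteristics, with damping $\nu[F]$. Since $\int_0^t\nu[F]\exp(-\int_\tau^t\nu[F])\,d\tau\le1$, the first term of (2.4) contributes at most $\theta_kZ(t)$. Absorbing it gives (2.2).

Let $z=\mathbf F-\tilde{\mathbf F}$. With $Q^<$ as in the appendix,
$$Q(F_\pm,F)-Q(\tilde F_\pm,\tilde F)=-\nu[F]z_\pm+Q^<(F,z_\pm)+Q^<(F_\pm,z_\Sigma)+O\big(M|z|_*\langle v\rangle^{1-k}\big). \tag{2.5}$$
The remainder is $Q^<(z_\pm,\tilde F)+Q^<(z_\Sigma,\tilde F_\pm)-\tilde F_\pm\nu[z_\Sigma]$, and we have bounded it by (A.2). The function $\mathcal T_\pm z_\pm$ is the sum of (2.5) and $\mp(E-\tilde E)\cdot\nabla_v\tilde F_\pm$.

Multiply by $\langle v\rangle^{10}e^{-\langle x\rangle/L}z_\pm$ and sum over the species. By (A.4), at each $x$ the two $Q^<$ terms contribute at most
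$$\sum_\pm\Big(q_F(z_\pm)^2+\tfrac54q_{F_\pm}(z_\pm)^2+q_{F_\pm}(z_\mp)^2\Big)\le\int\Big(\tfrac9{10}\nu[F]+CM\Big)|z|^2\langle v\rangle^{10}dv.$$
The loss term absorbs the leading part.

The derivative of the spatial weight produces a factor at most $|v|/L$. This is at most $1$ for $|v|\le L$, and the region $|v|>L$ contributes $O(L^{16-2k})$. Apply Gronwall's inequality and let $L\to\infty$. ∎

**Lemma 2.2.** *If a solution satisfies $\|\mathbf F\|_{\infty,k}\le M$ on $[0,t]$, then*
$$\mathcal H(t)+\frac c{M^2}\sum_{a,b=\pm}\int_0^t\|Q(F_a,F_b)\|^2d\tau\le\mathcal H(0),\qquad \|\langle v\rangle^{11/2}u(t)\|^2\lesssim(1+M)\mathcal H(t). \tag{2.6}$$

*Proof.* Let $m=\mu/2$ and $\eta_\pm=F_\pm\log(F_\pm/m)-F_\pm+m$. Where $F_\pm\le\sqrt m$, we have $u_\pm^2\le2(F_\pm+m)\eta_\pm\lesssim\sqrt m\,\eta_\pm$. Elsewhere $\eta_\pm\ge\langle v\rangle^2F_\pm/4$ and $u_\pm^2\le M\langle v\rangle^{-k}F_\pm$. Thus $\langle v\rangle^{k+2}u_\pm^2\lesssim(1+M)\eta_\pm$, which gives the second inequality.

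With $\eta=\eta_++\eta_-$, the local $H$-theorem reads
$$\partial_t\int\eta\,dv+\nabla_x\cdot\int v\eta\,dv+D\le E\cdot j,$$
$$D=\sum_{a,b}\int|(v-v_*)\cdot e|\Big(\sqrt{F_a'F_{b*}'}-\sqrt{F_aF_{b*}}\Big)^2dv\,dv_*de.$$
To justify it, apply the chain rule to $F_\pm+\varsigma m$. This pair solves the kinetic equations up to $O(\varsigma\langle v\rangle^{1-k})$, so the error after integration in $v$ is $O(\varsigma|\log\varsigma|)$. Then let $\varsigma\to0$ and use Fatou's lemma.

Integrate against $e^{-\langle x\rangle/L}$. Since $\eta\lesssim\langle v\rangle^{2-k}$, splitting at $|v|=\epsilon L$ bounds the flux by
$$\epsilon\iint\eta e^{-\langle x\rangle/L}+C_\epsilon L^{8-k}.$$
Use Gronwall's inequality, let $L\to\infty$, and then let $\epsilon\to0$. By (2.1), $\int E\cdot j\,dx=-\frac12\frac d{dt}\|E\|^2$. Finally, Cauchy–Schwarz gives $|Q(F_a,F_b)|_2^2\lesssim M^2D$. ∎

### 2.2. $L^2$–$L^\infty$ estimates

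**Lemma 2.3.** *Let $0<\lambda<\nu_0$. Suppose that on $[t_0,t]$ the norm $\|E\|_{L^\infty}$ is small, depending on $\lambda$, and $\|z\|_{\infty,k}$ is bounded.*

*(a) If $(\mathcal T_\pm+\nu)z_\pm=(Kz)_\pm+S_\pm$, then*
$$\|z(t)\|_{\infty,k}\lesssim e^{-\lambda(t-t_0)}\|z(t_0)\|_{\infty,k}+\sup_{t_0\le\tau\le t}e^{-\lambda(t-\tau)}\Big(\sup_x|z|_*+\|S/\nu\|_{\infty,k}\Big)(\tau).$$

*(b) Suppose that $|(\mathcal T_\pm+\nu)z_\pm|\le\langle v\rangle\sigma(\tau,x)$ and $t-t_0\le T$. For each $\eta>0$ there are $L,\kappa_0,C'>0$, depending only on $\eta$ and $T$, with the following property. If $\mathcal C=(t_0,t)\times B(x,L)$ and $\|\nabla E\|_{L^4(\mathcal C)}\le\kappa_0$, then, apart from a null set of $x$,*
$$|z(t,x)|_*\le Ce^{-\lambda(t-t_0)}\|z(t_0)\|_{\infty,k}+\eta\sup_{[t_0,t]}\big(\|z\|_{\infty,k}+\|\sigma\|_{L^\infty}\big)+C'\|\sigma\|_{L^2(\mathcal C)}.$$
*Here $C=C(k)$.*

*Proof.* (a) Use (A.5) for bounded $v$. For large $v$ use (A.2) and $4/(k-2)<2/3$. For every large $V$ this gives
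$$\langle v\rangle^k|(Kz)_\pm|\le\tfrac23\nu1_{|v|\ge V}\|z\|_{\infty,k}+C_V\nu|z|_*.$$
The damping coefficient in the equation for $e^{\lambda t}\langle v\rangle^kz_\pm$ is $\nu-\lambda\mp kE\cdot v/\langle v\rangle^2$. It is at least $c\nu$ everywhere, and at least $\frac56\nu$ for $|v|\ge V$. After integration along characteristics, the first term above is absorbed with the factor $4/5$.

(b) Write $z=z^0+z^1$, where $(\mathcal T_\pm+\nu)z^0_\pm=0$ and $z^1(t_0)=0$. The part $z^0$ gives the first term. For a suitable $V=V(\eta)$,
$$|z^1|_*\le\tfrac\eta4\|z^1\|_{\infty,k}+C_\eta\int_{|v|\le V}|z^1|\,dv.$$
For $|v|\le V$, the quantity $|z^1|$ is at most $C(V+T)$ times the integral of $\sigma$ along the backward characteristic. Apply Lemma A.2 with $\kappa_0$ and $\tau_0$ small. ∎

If $\|\mathbf F\|_{\infty,k}\le M$, then by (1.2) and (A.5) the lemma applies to $z=u$ with
$$\|S/\nu\|_{\infty,k}\lesssim\sup_x|u|_*\,\|u\|_{\infty,k}+\|E\|_{L^\infty},\qquad\sigma=C(1+M)|u|_*+C|E|. \tag{2.7}$$

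### 2.3. Proof of Theorem 1.1

*Existence.* For a prescribed force, iterate
$$(\mathcal T_\pm+\nu[F^i])F_\pm^{i+1}=Q^+(F^i_\pm,F^i),\qquad\mathbf F^{i+1}(0)=\mathbf F(0),\qquad \mathbf F^0=0.$$
The iterates are nonnegative. By (2.4), they are bounded by $2M_0/(1-\theta_k)$ in $\|\cdot\|_{\infty,k}$ for a short time. The decomposition used in (2.5) shows that they contract in $\|\cdot\|_{\infty,k-1}$, with factor $\theta_{k-1}+O(t)<1$.

Now use the delayed force $E[G](\max(t-1/i,0))$, and solve successively on intervals of length $1/i$. Charge is conserved, so (2.1) holds for $E[G]$. Apply (2.2), and apply (2.3) with $\tilde F_\pm=\mu/2$ and $\tilde E=0$. They bound $\|\mathbf F\|_{\infty,k}+\|u\|_{2,5}+\|E\|$ uniformly in $i$, on an interval determined by $M_0$ and $\mathcal H(0)$. The forces are equicontinuous. Lemma A.3 gives a solution as $i\to\infty$.

*Uniqueness.* Take any solution with Lipschitz data as in the statement. Let $\Omega(t,r)$ be the essential supremum of $\langle v\rangle^{k-1}|F_\pm(t,x,v)-F_\pm(t,\tilde x,\tilde v)|$ over pairs of points at distance at most $r\le1$. Follow such a pair along two characteristics. Since $Q$ commutes with translations, (2.5) applies at each time, with $\tilde{\mathbf F}$ a translate of $\mathbf F$.

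Let $r'=-Cr\log(e/r)$ with $C$ large. A pair within distance $r(t)$ at time $t$ was within distance $r(\tau)$ at every $\tau\le t$. The proof of (2.2), now with $\theta_{k-1}$, gives
$$\Omega(t,r(t))\lesssim\Omega(0,r(0))\lesssim r(0)$$
on compact time intervals. Thus $\rho$ is Hölder continuous in $x$, and $\nabla E$ is bounded by Schauder's estimate. Repeating the argument with $r'=-Cr$ bounds $\|\nabla_{x,v}\mathbf F\|_{\infty,k-1}$. Uniqueness follows from (2.3) and $\|(E-\tilde E)(t)\|\lesssim\int_0^t\|\mathbf F-\tilde{\mathbf F}\|_{2,5}d\tau$.

*Global bound.* Fix $\lambda=\nu_0/2$. Choose $\delta_1>0$ so that the quadratic term in (2.7) can be absorbed in Lemma 2.3(a) whenever $\sup_x|u|_*\le\delta_1$.

Suppose that $\|\mathbf F\|_{\infty,k}\le M$ on $[0,t_1]$. If $\varepsilon$ is small in terms of $M$, then (2.1) and (2.6) make $\|u\|_{2,5}$, $\|E\|_{L^2\cap L^\infty}$ and the local $L^4$ norms of $\nabla E$ as small as we wish. Apply Lemma 2.3(b) with $t_0=\max(0,t-T)$. Choose $T$ large, then $\eta$ small, then $\varepsilon$ small. We get
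$$\sup_x|u(t)|_*\le C(1+M_0)e^{-\lambda t}+\delta_1/2\qquad(t\le t_1),$$
with $C$ independent of $M$.

The right side is at most $\delta_1$ after a time $T_1(M_0)$. Up to that time, (2.2) bounds $\|\mathbf F\|_{\infty,k}$ in terms of $M_0$. After it, Lemma 2.3(a) does so. Hence $\|\mathbf F\|_{\infty,k}\le M_1(M_0)$ on $[0,t_1]$.

Take $M$ to be a large fixed multiple of $M_1$. By (2.2), the bound $M$ persists for a uniform time beyond $t_1$. So the bound $M_1$ holds throughout the lifespan, and part (i) continues the solution for all time. ∎

## 3. Damped energy estimates and proof of Theorem 1.2

In this section $\mathbf F$ satisfies the hypotheses of Theorem 1.2, with $\|\mathbf F\|_{\infty,k}\le M$.

### 3.1. Uniform convergence to equilibrium

**Lemma 3.1.** *$\|u(t)\|_{\infty,k}+\|E(t)\|_{L^\infty}\to0$ as $t\to\infty$.*

*Proof.* Let $t_i\to\infty$, let $x_i$ be arbitrary, and put $\mathbf F^i=\mathbf F(\cdot+t_i,\cdot+x_i,\cdot)$. By Lemma A.3 a subsequence converges to a bounded solution defined for all $t\in\mathbb R$, and the fields converge locally uniformly. We denote the limit by $(\bar{\mathbf F},\bar E)$ and its densities by $n_\pm$.

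By convexity, the limit has free energy at most $\mathcal H(0)$. By (2.6), $Q(\bar F_a,\bar F_b)=0$ for all $a,b$. Hence $\bar F_\pm$ is constant along characteristics. The equality case of the $H$-theorem [CIP] shows that, for almost every $(t,x)$, each $\bar F_\pm$ is zero or a Maxwellian. If both are nonzero, they have the same mean velocity and temperature.

*The densities are locally bounded below.* The function $1_{\bar F_\pm>0}=1_{n_\pm>0}$ is transported and is independent of $v$. It is therefore annihilated by $\partial_t+v\cdot\nabla_x$ for every $v$, and so it is constant. Finite free energy forces $n_\pm>0$ almost everywhere.

The Maxwellians below $M\langle v\rangle^{-k}$ with mass at least $c$ have parameters in a compact set. Thus $\bar F_\pm\ge c'>0$ for $|v|\le2$ wherever $n_\pm\ge c$.

Let $(t,x)$ range over a compact set. Apply Lemma A.2 with $V=1$ and $\sigma=1_{n_\pm<c}$. Choose $T$ small, then $\tau_0$ small, then $c$ small, so that $T\|\bar E\|_{L^\infty}\le1$ and the right side of (A.7) is at most $\frac34T|B_1|$. At least a quarter of the velocities in $B_1$ then have backward characteristics which spend positive time in $\{n_\pm\ge c\}$. Consequently $n_\pm\ge c'|B_1|/4$ almost everywhere on the compact set.

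*The limit is the equilibrium.* We may now write $\log\bar F_\pm=a_\pm+b\cdot v+\gamma|v|^2$ with locally bounded coefficients. This function is transported. Comparing powers of $v$ gives
$$\nabla\gamma=0,\qquad \partial_t\gamma\,I+\operatorname{sym}\nabla b=0,\qquad \partial_tb+\nabla a_\pm\pm2\gamma\bar E=0.$$
Finite free energy forces $\gamma=-1/2$. Then $b$ is affine in $x$, and for the same reason $b=0$. It follows that $\nabla n_\pm=\pm n_\pm\bar E$, and so
$$-\|n_+-n_-\|^2=\int\bar E\cdot\nabla(n_+-n_-)\,dx=\int(n_++n_-)|\bar E|^2dx.$$
Therefore $\bar E=0$ and the $n_\pm$ are constant in $x$. Hence $\bar F_\pm=\mu/2$.

*The convergence is uniform.* We have $F^i_\pm\nu[F^i]=Q^+(F_\pm^i,F^i)-Q(F^i_\pm,F^i)$. By Lemma A.3 and (2.6), $F^i_\pm\to\mu/2$ strongly in $L^2_{\rm loc}$. Since $(t_i,x_i)$ was arbitrary, we conclude that $\|E(t)\|_{L^\infty}\to0$ and
$$\sup_x\big\||u|_*\big\|_{L^2((t-L,t)\times B(x,L))}\to0\qquad\text{for every }L.$$
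By (2.1), the $L^4$ norms of $\nabla E$ on these cylinders also tend to zero. Lemma 2.3(b), with $T$ large and $\eta$ small, gives $\sup_x|u(t)|_*\to0$. Lemma 2.3(a) and (2.7) finish the proof. ∎

### 3.2. Damped energy estimates

Fix $0<\Lambda<\nu_0$. Let $\omega$ be $\langle v\rangle^5$ or $\langle v\rangle^m\mu^{-1/2}$ with $m\in\{0,1,2\}$. Define
$$|||z|||_t^2=\|z(t)\|_\omega^2+\int_0^te^{-2\Lambda(t-\tau)}\|\nu^{1/2}z\|_\omega^2\,d\tau,\qquad |||S|||_{t,*}^2=\int_0^te^{-2\Lambda(t-\tau)}\|\nu^{-1/2}S\|_\omega^2\,d\tau.$$
Let $\chi=\chi_0(D_x/R)$, where $0\le\chi_0\le1$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$.

**Lemma 3.2.** *There is an operator $K_0$, acting separately on $z_\Sigma$ and $z_\Delta$ by finite-rank kernels in $C_c^\infty(\mathbb R^3_v)\otimes C_c^\infty(\mathbb R^3_v)$, such that $A=K_0\chi$ has the following property for all large $R$. Suppose that $\|E\|_{L^\infty}$ is small, $|||z|||_t$ is locally bounded, and*
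$$(\mathcal T_\pm+\nu)z_\pm=((K-A)z)_\pm+S_\pm. \tag{3.1}$$
*Then, for each of the four weights,*
$$|||z|||_t\le C\big(e^{-\Lambda t}\|z(0)\|_\omega+|||S|||_{t,*}\big). \tag{3.2}$$
*Neither $C$ nor the smallness threshold depends on $R$.*

*Proof.* We first find $K_0$ such that, for some $c>0$,
$$\Big|\int(K-K_0)z\cdot z\,\omega^2dv\Big|\le\int(\nu-\Lambda-c\nu)|z|^2\omega^2dv. \tag{3.3}$$
On both sums and differences, the kernel of $K$ is dominated by the kernel $\kappa$ of $z\mapsto2Q^+(z,\mu)+\mu\nu[z]$. By (A.1),
$$\kappa(v,p)\lesssim|v-p|^{-1}e^{-(|v|^2-|p|^2)_+/2}+|v-p|\mu(v).$$
For any ball $B$, the operator $1_BK1_B$ is thus Hilbert–Schmidt and can be approximated in norm by operators $K_0$. It suffices to prove (3.3) with $K_0$ replaced by $1_BK1_B$ for a large ball. For the Gaussian weights this follows from the classical compactness of $K$.

For $\omega=\langle v\rangle^5$, Schur's test bounds the left side by $\frac12\int(r_1+r_2)|z|^2\omega^2$. Here, with $\kappa_B=\kappa1_{(B\times B)^c}$,
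$$r_1(v)=\langle v\rangle^7\int\kappa_B(v,p)\langle p\rangle^{-7}dp,\qquad r_2(v)=\langle v\rangle^{-3}\int\kappa_B(p,v)\langle p\rangle^3dp.$$
By (A.2) and (A.3), $r_1,r_2\le\frac45\nu+C$. By the bound on $\kappa$, both tend to zero locally uniformly as $B$ grows. This proves (3.3).

Put $y=e^{\Lambda t}z$ and $\tilde S=e^{\Lambda t}S$. Since $|\nabla\omega|\lesssim\nu\omega$, the energy identity and (3.3) give
$$\|y(t)\|_\omega^2+\int_0^t\|\nu^{1/2}y\|_\omega^2\lesssim\|y(0)\|_\omega^2+\int_0^t\Big(\|K_0(1-\chi)y\|_\omega^2+\|\nu^{-1/2}\tilde S\|_\omega^2\Big).$$
Extend $y$ outside $[0,t]$ by free transport, exponentially damped in both time directions. Write the force term as $\nabla_v\cdot(Ey)$. The averaging estimate (A.8) gives
$$\int_0^t\|K_0(1-\chi)y\|_\omega^2\lesssim R^{-1/2}\Big(\|y(0)\|_\omega^2+\|y(t)\|_\omega^2+\int_0^t\big(\|y\|_\omega^2+\|\nu^{-1/2}\tilde S\|_\omega^2\big)\Big).$$
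For large $R$ we obtain (3.2). ∎

We denote the actions of $A$ on sums and differences by $A_1$ and $A_2$. When the force in $\mathcal T_\pm$ is zero, we need three complements to the lemma.

*Solvability.* Equation (3.1) is solvable in each of these spaces. For the Gaussian weights $K-A$ is a bounded perturbation of damped transport. The polynomial case follows by density and (3.2).

*Spatial weights.* Estimate (3.2) remains true with the additional weight $W=\langle a(x-x_0)\rangle^{-2}$, uniformly in $x_0$, if $a>0$ is small. Indeed, $Wz$ solves (3.1) with the extra sources $(v\cdot\nabla W)z$ and $[A,W]z$. Their contribution is at most $Ca|||Wz|||_t$.

*Derivatives.* Estimate (3.2) holds in $H^n_m$, with or without $W$. Apply it to $\sqrt\mu\,\partial^\alpha(z/\sqrt\mu)$ and use induction on the number of $v$-derivatives. The commutators with $v\cdot\nabla_x$, $K-\nu$ and $A$ are controlled by terms with fewer $v$-derivatives. For $K-\nu$ this follows from the last assertion of Lemma A.1.

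### 3.3. Proof of Theorem 1.2

Fix $\lambda<\Lambda<\lambda_*$ and $n\ge5$. We choose $K_0$, then $R$ large, then $\delta$ small. By Lemma 3.1 there is $t_0$ such that
$$\|u(t)\|_{\infty,k}+\|E(t)\|_{L^\infty}\le\delta\qquad(t\ge t_0).$$
In Steps 1–4 we move the time origin to $t_0$. By (2.6),
$$H=\sup_{t\ge0}\big(\|\langle v\rangle^{11/2}u\|+\|E\|\big)$$
is bounded independently of $\delta$.

**Step 1. The smooth part.** Define the pair $\varphi$ by $\varphi(0)=0$ and
$$(\partial_t+v\cdot\nabla_x+\nu)\varphi_\pm=\big(K\varphi+A(u-\varphi)\big)_\pm\mp\tfrac12\chi E\cdot\nabla\mu+\tfrac12Q(\varphi_\Sigma,\varphi_\Sigma). \tag{3.4}$$
This is (3.1) with zero force. The given source $(Au)_\pm\mp\frac12\chi E\cdot\nabla\mu$ is $O(H)$ in $H^n_2$. With any of the weights $W$, it is $O(\delta)$.

By (A.6) and Sobolev's inequality, on each unit cube in $x$,
$$\|\nu^{-1/2}Q(a,b)\|_{H^n_m}\lesssim\|a\|_{H^n_m}\|\nu^{1/2}b\|_{H^n_m}+\|b\|_{H^n_m}\|\nu^{1/2}a\|_{H^n_m}. \tag{3.5}$$
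Sum over the cubes, bounding the factor without $\nu^{1/2}$ by its supremum over cubes and times. This shows that the iteration for (3.4) contracts on a ball of radius $O(\delta)$ in the $H^n_2$ version of $\sup_{x_0,t}|||W\varphi|||_t$. The same sum without $W$ shows that the iterates remain $O(H)$ in $H^n_2$. Thus $\varphi$ is global and continuous in $H^n_2$, and
$$\|\varphi\|_{H^n_2}\le C_RH,\qquad\|\varphi\|_{\infty,k}+\|\nabla_v\varphi\|_{\infty,k}+\sup_x|\langle v\rangle^2\varphi/\sqrt\mu|_2\le C_R\delta. \tag{3.6}$$
The remainder $h=u-\varphi$ solves (3.1) with the force $E$ and the source
$$S_\pm=\mp\tfrac12(1-\chi)E\cdot\nabla\mu\mp E\cdot\nabla_v\varphi_\pm+\tfrac12Q(h_\Sigma,u_\Sigma)+\tfrac12Q(\varphi_\Sigma,h_\Sigma)\pm\tfrac12Q(G,u_\Sigma). \tag{3.7}$$

**Step 2. Exponential decay in $L^2$.** Take $\omega=\langle v\rangle^5$ and put
$$I(t)=\sup_{\tau\le t}e^{\lambda\tau}|||h|||_\tau,\qquad J(t)=\sup_{\tau\le t}e^{\lambda\tau}\big(\|\varphi_\Delta/\sqrt\mu\|+\|E\|\big).$$
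Both are finite by (2.6) and (3.6). We have $G=h_\Delta+\varphi_\Delta$ and $\|(1-\chi)E\|\le R^{-1}\|\rho\|$. Hence (3.2), (3.6) and (A.6) give
$$I\le CH+(CR^{-1}+C_R\delta)(I+J). \tag{3.8}$$

To estimate $J$ we use $U(t)$. The charges of $\varphi$ and $h$ need not separately generate $L^2$ fields, so a correction is required. Let $\rho_h$ and $j_h$ be the charge and current of $h_\Delta$, and let $m_h=\int A_2h_\Delta\,dv$. Then $\partial_t\rho_h+\nabla\cdot j_h=-m_h$. Set
$$\Psi=(1-\Delta)^{-1}\rho_h,\qquad\tilde G=\varphi_\Delta+\mu\Psi.$$
The charge of $\tilde G$ is $\rho+\Delta\Psi$, so $E[\tilde G]=E+\nabla\Psi$. Using (3.4) and $\nabla\mu=-v\mu$, we find that $\tilde G$ solves (1.3) with the source
$$\Xi=A_2h_\Delta+(1-\chi)E\cdot\nabla\mu-\mu(1-\Delta)^{-1}(\nabla\cdot j_h+m_h). \tag{3.9}$$
The charge of $\Xi$ is $-\nabla\cdot(1-\Delta)^{-1}(\nabla m_h+j_h)$, the divergence of an $L^2$ field. Therefore
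$$\|\Xi\|_{\mathcal Y}\le C\big(\|h\|_{2,5}+R^{-1}\|\rho\|\big),\qquad\|\tilde G(0)\|_{\mathcal Y}\le CH.$$
Duhamel's formula and $\Lambda<\lambda_*$ give
$$J\le C(H+I)+CR^{-1}(I+J). \tag{3.10}$$
The constants $C$ in (3.8) and (3.10) are independent of $R$. Taking $R$ large and then $\delta$ small, we obtain $I+J\le CH$.

Finally, $\varphi_\Delta$ solves the damped equation with zero force and source $A_2G-\chi E\cdot\nabla\mu$. The $H^n_2$ norm of this source is at most $C(\|G\|+\|E\|)$. Thus
$$|||h|||_t+\|\varphi_\Delta(t)\|_{H^n_2}+\|E(t)\|\lesssim He^{-\lambda t}. \tag{3.11}$$

**Step 3. Exponential decay in $L^\infty$.** Let $S'=S-Ah$ and $Z(t)=\sup_{\tau\le t}e^{\lambda\tau}\|h\|_{\infty,k}$. Apply Lemma 2.3(b) to $h$, with the rate $\Lambda$, on windows $[\max(0,t-T),t]$, and with $\sigma=C|h|_*+C\|S'/\nu\|_{\infty,k}$. Choose $T$ large and then $\eta$ small. The condition on $\nabla E$ holds for small $\delta$ by (2.1). Inserting the result in Lemma 2.3(a) gives
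$$Z(t)\lesssim\|h(0)\|_{\infty,k}+\sup_{\tau\le t}e^{\lambda\tau}\big(\|h\|_{2,5}+\|S'/\nu\|_{\infty,k}\big).$$
By Bernstein's inequality, (A.5) and (3.6),
$$\|S'/\nu\|_{\infty,k}\lesssim\|h\|_{2,5}+\|E\|_{L^\infty}+\delta\big(\|h\|_{\infty,k}+\|\varphi_\Delta\|_{\infty,k}\big).$$
By (2.1), $\|E\|_{L^\infty}\le\epsilon\|G\|_{\infty,k}+C_\epsilon\|E\|$ for every $\epsilon>0$. With $\epsilon$ and $\delta$ small, (3.11) shows that $Z$ is bounded. This proves (1.4). It also proves the first part of (1.6), with $\psi=\varphi_\Sigma/\sqrt\mu$.

**Step 4. Algebraic decay for $s=0$.** Let $\mathcal B=-v\cdot\nabla_x-\mathcal L_1$. Then
$$\partial_t\psi=\mathcal B\psi+\Gamma(\psi,\psi)+\vartheta,\qquad\vartheta=A_1h_\Sigma/\sqrt\mu,\qquad\psi(0)=0. \tag{3.12}$$
Define
$$\mathcal N_s(t)=\sup_{\tau\le t}\sum_{\ell\le n}(1+\tau)^{\frac{\ell+s}2}\|\langle v\rangle\nabla_x^\ell\psi\|,\qquad\beta(t)=\sup_x|\langle v\rangle\psi|_2.$$
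By (3.6) and Agmon's inequality,
$$\beta\lesssim\min\{\delta,\ \mathcal N_s(1+t)^{-3/4-s/2}\}. \tag{3.13}$$
By (A.6) and the Gagliardo–Nirenberg inequality for Hilbert-valued functions,
$$|\Gamma(\psi,\psi)|_2\lesssim|\langle v\rangle\psi|_2^2,\qquad\|\nabla_x^\ell\Gamma(\psi,\psi)\|\lesssim\beta\|\langle v\rangle\nabla_x^\ell\psi\|.$$

With $\omega=\langle v\rangle\mu^{-1/2}$, the same inequalities and (3.6) give $|||\nabla_x^\ell Q(\varphi_\Sigma,\varphi_\Sigma)|||_{t,*}\lesssim\delta|||\nabla_x^\ell\varphi_\Sigma|||_t$. Applying (3.2) to the sum of the equations (3.4) therefore yields
$$\|\langle v\rangle\nabla_x^\ell\psi(t)\|\lesssim He^{-\lambda t}+\sup_{\tau\le t}e^{-\lambda(t-\tau)}\|\chi\nabla_x^\ell\psi(\tau)\|. \tag{3.14}$$

Write $\chi\psi=\psi^1+\psi^2$, where $\psi^1$ and $\psi^2$ are the Duhamel integrals of $\chi\vartheta$ and $\chi\Gamma(\psi,\psi)$. By (A.9) and (3.11), $\|\nabla_x^\ell\psi^1\|\lesssim H(1+t)^{-\ell/2}$. By dominated convergence, $\|\psi^1\|\to0$. Since $\mathbf P\Gamma(\psi,\psi)=0$, (A.9) gives, for $1\le p\le2$,
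$$\begin{aligned}\|\nabla_x^\ell\psi^2(t)\|\lesssim{}&(1+t)^{-\frac{\ell+1}2-\frac32(\frac1p-\frac12)}\int_0^{t/2}\|\Gamma(\psi,\psi)\|_{L^p_xL^2_v}d\tau\\&+\int_{t/2}^t(1+t-\tau)^{-1/2}\beta\,\|\langle v\rangle\nabla_x^\ell\psi\|\,d\tau.\end{aligned} \tag{3.15}$$

Take $p=6/5$. Interpolation and (3.13) give
$$\|\Gamma(\psi,\psi)\|_{L^{6/5}_xL^2_v}\lesssim\delta^{1/3}\mathcal N_0^{5/3},\qquad\beta\lesssim\delta^{1/3}\mathcal N_0^{2/3}(1+t)^{-1/2}.$$
Hence $\mathcal N_0\le CH+C\delta^{1/3}\mathcal N_0^{5/3}$. The function $\mathcal N_0$ is continuous and vanishes initially. It is therefore bounded once $\delta$ is small in terms of $H$.

Now take $p=1$. For $0\le s'\le3/2$ we obtain
$$\sup_t\mathcal N_{s'}<\infty\quad\Longrightarrow\quad\|\nabla_x^\ell\psi^2(t)\|\le C_0(1+t)^{-\frac{\ell+s'}2-\frac14}. \tag{3.16}$$
In particular $\|\psi\|\to0$, and so $\|F-\mu\|_{2,5}\to0$.

**Step 5. Low frequencies.** Return to the original time, and put $\varphi=0$ and $h=u$ for $t<t_0$. We claim that (1.5) implies
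$$\|\Pi_rA_1h_\Sigma(t)\|\le C_0r^se^{-\lambda t}\qquad(0<r\le1). \tag{3.17}$$
Let $\mathcal Pz=(\partial_t+v\cdot\nabla_x+A_1)z-Q(z,\mu)-Q(\mu,z)$. The function $z=\Pi_rh_\Sigma$ solves
$$\mathcal Pz=S^0+\nabla_v\cdot S^1,$$
where
$$S^0=1_{t<t_0}A_1z+\Pi_r\big(Q(h_\Sigma,u_\Sigma)+Q(\varphi_\Sigma,h_\Sigma)\big),\qquad S^1=-\Pi_r(EG).$$
We show that, with $\omega=\langle v\rangle^5$,
$$\|A_1z(t)\|\lesssim e^{-\Lambda t}\|z(0)\|_{2,5}+|||S^0|||_{t,*}+|||S^1|||_{t,*}. \tag{3.18}$$

We may mollify in $v$, since the commutator of $\mathcal P$ with the mollifier, applied to $z$, tends to zero in $|||\cdot|||_{t,*}$. So assume that $S^1$ is smooth in $v$. Solve $\mathcal Py=S^1$ componentwise with $y(0)=0$. By translation invariance of $Q$,
$$\mathcal P(z-\nabla_v\cdot y)=S^0+\nabla_x\cdot y-\sum_i\big(Q(y_i,\partial_i\mu)+Q(\partial_i\mu,y_i)\big)+[\nabla_v\cdot,A_1]y.$$
The frequencies of $y$ lie in $|\xi|\le1$. Hence the terms containing $y$ are bounded in $|||\cdot|||_{t,*}$ by $C|||y|||_t\lesssim|||S^1|||_{t,*}$. Also $\|A_1\nabla_v\cdot y\|\lesssim\|y\|$. Now (3.18) follows from (3.2).

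The operator $\Pi_r$ maps $L^1_x$ to $L^2_x$ with norm $Cr^{3/2}$. By (A.6), (2.6) and (3.11), the quadratic terms in $S^0$ and $S^1$ contribute at most $C_0r^{3/2}e^{-\lambda t}$ to (3.18). Gronwall's inequality on $[0,t_0]$ handles $1_{t<t_0}A_1z$. This proves (3.17).

A dyadic decomposition in $\xi$, together with (3.17) and (A.9), gives $\|\nabla_x^\ell\psi^1\|\le C_0(1+t)^{-(\ell+s)/2}$. By (3.14) and (3.16), boundedness of $\mathcal N_{s'}$ implies boundedness of $\mathcal N_{\min(s,s'+1/2)}$. At most three iterations prove (1.6).

The first bound in (1.7) follows at once. The second follows from (3.13), Step 3, Lemma 2.3(a) and (2.7). ∎

## 4. Sobolev estimates and proof of Theorem 1.3

### 4.1. Decay up to the top order

These solutions satisfy the hypotheses of Theorem 1.2, so $\|\mathbf Pf\|\to0$. Since $\mathcal E_N$ decreases and $\mathcal D_N$ is integrable, $\mathcal E_N(t)\to0$.

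Carry out Section 3.3 with $n=N+1$. By taking $t_0$ larger and using (3.6), we may assume that
$$\|h\|_{H^N_0}+\|\varphi\|_{H^{N+1}_2}+\|E\|_{H^{N+1}}\le\epsilon\qquad(t\ge t_0),$$
with $\epsilon$ as small as we wish.

Apply Lemma 3.2, with $\omega=\mu^{-1/2}$, to $\sqrt\mu\,\partial^\alpha(h/\sqrt\mu)$ for $|\alpha|\le N$. Use the same induction on $v$-derivatives as before. The only new commutator is the one with $E\cdot(\nabla_v-v/2)$. It contains at most $N$ derivatives of $h/\sqrt\mu$ and at most one power of $v$. Its $L^2$ norm with weight $\nu^{-1/2}$ is therefore at most $C\epsilon\|\nu^{1/2}h\|_{H^N_0}$.

Substitute $u=h+\varphi$ in (3.7). By (3.5),
$$\|\nu^{-1/2}S\|_{H^N_0}\lesssim\|E\|_{H^N}+\epsilon\big(\|\nu^{1/2}h\|_{H^N_0}+\|\varphi_\Delta\|_{H^N_2}\big).$$
For every $\eta>0$ we also have $\|E\|_{H^N}\le\eta\|\rho\|_{H^N}+C_\eta\|E\|$. Absorb the small terms and use (3.11). This gives
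$$\|h(t)\|_{H^N_0}\le C_0e^{-\lambda t}.$$
The estimates for $g$, $E$ and $f$ now follow from (3.11) and (1.6).

For the microscopic part, (3.12) gives
$$(\partial_t+\mathcal L_1)(\mathbf I-\mathbf P)\psi=(\mathbf I-\mathbf P)(\vartheta-v\cdot\nabla_x\psi)+\Gamma(\psi,\psi).$$
Since $\mathcal N_s$ is bounded, $\nabla_x^\ell$ of the right side is $O((1+t)^{-(\ell+1+s)/2})$ in $L^2$ for $\ell\le N$. The spectral gap of $\mathcal L_1$ completes the proof of (i).

### 4.2. Optimality of the exponent

We may assume $\lambda_*<\lambda<\Lambda<\nu_0$. Take $K_0$ and a large $R$ from Lemma 3.2. Let $\mathcal Y_0\subset\mathcal Y$ be the closed subspace of functions with frequencies in $|\xi|\le2R$ and with values in the finite-dimensional span of $\mu$ and the range of $K_0$.

On $\mathcal Y_0$, the norm of $\mathcal Y$ controls both $\|d\|_{H^N_0}$ and $\|d/\mu\|_{L^\infty}$. So for $d$ in a small closed ball of $\mathcal Y_0$, the data $F_\pm(0)=(\mu\pm d)/2$ are nonnegative and have small $\mathcal E_N$. Denote the resulting disparity and field by $G^d$ and $E^d$, and put
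$$\mathcal J(d)=\sup_{t\ge0}e^{\lambda t}\big(\|G^d(t)\|^2+\|E^d(t)\|^2\big)^{1/2}.$$
Suppose that (ii) fails. Then $\mathcal J$ is finite on some such ball.

By Lemma A.3 and uniqueness, weak convergence of the data implies weak convergence of the solutions at each time. Thus $\mathcal J$ is lower semicontinuous. By Baire's theorem, $\mathcal J\le J_0$ on some ball $B(d_*,r)$.

Fix a unit vector $d\in\mathcal Y_0$ and an integer $m$, and put $\eta=r/(2\sqrt m)$. Consider the data
$$d_*+\eta\sum_{i=1}^md(\cdot-x_i),$$
and let all $|x_i|$ and all mutual distances tend to infinity. The translates become orthogonal, so these data eventually lie in $B(d_*,r)$. Seen from any $x_i$, they converge weakly to $\eta d$. Lower semicontinuity of the $L^2$ norm on $m$ disjoint large balls gives $m\mathcal J(\eta d)^2\le J_0^2$. That is,
$$\mathcal J(\eta d)\le2J_0\eta/r.$$

The solution with data $\eta d$ has $\mathcal E_N\lesssim\eta^2$. Hence $G^{\eta d}/\eta$ converges weakly to $U(t)d$ as $m\to\infty$. So $G=U(t)d$ satisfies $\|G\|+\|E[G]\|\lesssim e^{-\lambda t}$. This $G$ solves the damped equation with zero force and source $A_2G-E[G]\cdot\nabla\mu$. Lemma 3.2 then gives
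$$\|U(t)d\|_{\mathcal Y}\lesssim e^{-\lambda t}\|d\|_{\mathcal Y}\qquad(d\in\mathcal Y_0). \tag{4.1}$$

We extend (4.1) to every $d\in\mathcal Y$. On frequencies $|\xi|\ge2R$ we have $A=0$ and $\|E[G]\|\le R^{-1}\|\rho\|$. There Lemma 3.2 gives decay at the rate $\Lambda$ directly.

On frequencies $|\xi|\le2R$, use the lemma with $2R$ in place of $R$, so that $\chi=1$. Let $h_\Delta$ solve the homogeneous damped equation with zero force and data $d$. Put $\varphi_\Delta=U(t)d-h_\Delta$, and form $\tilde G=\varphi_\Delta+\mu\Psi$ as in Step 2. Its initial value and its source (3.9) belong to $\mathcal Y_0$. Both $\|h_\Delta/\sqrt\mu\|$ and $\|\Xi\|_{\mathcal Y}$ are $O(e^{-\Lambda t}\|d\|_{\mathcal Y})$. Duhamel's formula and (4.1) give the rate $\lambda$ for $\tilde G$, and hence for $U(t)d$.

Thus $\|U(t)\|_{\mathcal Y\to\mathcal Y}\lesssim e^{-\lambda t}$, which contradicts $\lambda>\lambda_*$. ∎

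## Appendix A. Analytic tools

### A.1. Boltzmann collision operators

For hard spheres, Carleman's representation [C] is
$$Q^+(a,b)(v)=2\iint\delta_0\big((p-v)\cdot(q-v)\big)a(p)b(q)\,dp\,dq=2\int\frac{a(p)}{|p-v|}\Big(\int_{v+(p-v)^\perp}b\Big)dp, \tag{A.1}$$
where $\delta_0$ is the Dirac mass. On the support, $|v|^2\le|p|^2+|q|^2$. Let $Q^<$ be the part of the integral where $|p|<|q|$. Then $Q^+(a,b)=Q^<(a,b)+Q^<(b,a)$.

The next lemma is a version of the Carleman and Povzner estimates; compare [C, GMM]. Its leading terms contain the actual collision frequency $\nu[a]$. This is what allows vacuum in Section 2.

**Lemma A.1.** *Let $a\ge0$ and $m>2$. Then*
$$Q^<(a,\langle\cdot\rangle^{-m})\le\langle v\rangle^{-m}\Big(\frac2{m-2}\nu[a]+C_m|a|_*\Big), \tag{A.2}$$
$$\int Q^<(a,|b|)\langle v\rangle^3dv\le\int|b|\langle v\rangle^3\Big(\frac25\nu[a]+C|a|_*\Big)dv, \tag{A.3}$$
$$\int Q^<(a,|b|)|c|\langle v\rangle^{10}dv\le q_a(b)q_a(c),\qquad q_a(b)^2:=\int b^2\langle v\rangle^{10}\Big(\frac25\nu[a]+C|a|_*\Big)dv. \tag{A.4}$$
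*For $a,b$ of any sign,*
$$|Q^+(a,b)|\lesssim|a|_*\|b\|_{\infty,k},\qquad|Q(a,b)|\lesssim\langle v\rangle^{1-k}\big(|a|_*\|b\|_{\infty,k}+|b|_*\|a\|_{\infty,k}\big). \tag{A.5}$$
*For $\omega=\langle v\rangle^5$, and for $\omega=\langle v\rangle^l\mu^{-1/2}$ with $l\ge0$,*
$$|\nu^{-1/2}Q(a,b)|_\omega\lesssim|a|_\omega|\nu^{1/2}b|_\omega+|b|_\omega|\nu^{1/2}a|_\omega. \tag{A.6}$$
*Velocity derivatives of $\Gamma$ obey a Leibniz rule whose bilinear terms satisfy the Gaussian case of this estimate.*

*Proof.* The plane in (A.1) lies at distance $d$ from the origin, where $d^2=|v|^2-|v\times p|^2/|v-p|^2$. The integral of $\langle q\rangle^{-m}$ over it is $2\pi\langle d\rangle^{2-m}/(m-2)$.

If $|p|\le|v|/4$, then $d^2\ge|v|^2-2|p|^2$. Hence
$$\frac{\langle d\rangle^{2-m}}{|v-p|}\le\langle v\rangle^{-m}\frac{\langle v\rangle^2+C|p|^2}{|v-p|}\le\langle v\rangle^{-m}\Big(|v-p|+2|p|+\frac{C\langle p\rangle^2}{|v-p|}\Big).$$
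If $|p|>|v|/4$, we use $|q|\ge|v|/\sqrt2$. The plane integral is then at most $C\langle v\rangle^{2-m}\le C\langle v\rangle^{-m}\langle p\rangle^2$. Cauchy–Schwarz gives
$$\int a(p)\Big(\langle p\rangle+\frac{\langle p\rangle^2}{|v-p|}\Big)dp\lesssim|a|_*.$$
This proves (A.2). Estimate (A.5) follows from (A.1) and (A.2).

The left side of (A.3) is the integral over $|p|<|q|$ of $2\pi|p-q|a(p)|b(q)|$ times the mean over $e\in\mathbb S^2$ of $\langle(p+q+|p-q|e)/2\rangle^3$. The vector here is within $|p|$ of $(q+|q|e)/2$, whose cubed length has mean $\frac25|q|^3$. So the mean is at most $\frac25\langle q\rangle^3+C\langle p\rangle\langle q\rangle^2$. This gives (A.3).

For (A.4), write
$$|b(q)c(v)|\langle v\rangle^{10}=\big(|b(q)|\langle q\rangle^{7/2}\langle v\rangle^{3/2}\big)\big(|c(v)|\langle v\rangle^{17/2}\langle q\rangle^{-7/2}\big).$$
Apply Cauchy–Schwarz, (A.3), and (A.2) with $m=7$. The polynomial case of (A.6) follows by duality.

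The Gaussian case is classical [G1, UY]. It follows from $\omega(v)\le\sqrt{\mu(v_*)}\,\omega(v')\omega(v_*')$, Cauchy–Schwarz, and the collisional change of variables. Differentiating $\Gamma$ in $v$ at fixed $v-v_*$ distributes the derivatives among its two arguments and the factor $\sqrt{\mu(v_*)}$. The same proof applies to each resulting term. ∎

### A.2. Characteristics of a rough field

**Lemma A.2.** *Let $|E|\le b$ on $[t-T,t]$. Let $X(\tau,v)$ be the position at time $t-\tau$ of the characteristic of $\mathcal T_\pm$ through $(t,x,v)$. Put*
$$\mathcal C=(t-T,t)\times B\big(x,5(VT+bT^2)\big),\qquad\kappa=\|\nabla E\|_{L^4(\mathcal C)}.$$
*For every bounded Borel function $\sigma\ge0$ and every $\tau_0>0$,*
$$\int_{|v|\le V}\int_0^T\sigma(t-\tau,X(\tau,v))\,d\tau\,dv\le C_V\Big((T^2\kappa+\tau_0)\sup\sigma+T^{1/2}\tau_0^{-3/2}\|\sigma\|_{L^2(\mathcal C)}\Big). \tag{A.7}$$

*Proof.* It suffices to treat smooth $E$ and continuous $\sigma$. Indeed, the flows of mollifications of $E$ converge uniformly, and the resulting inequality extends to Borel $\sigma$ by regularity of measures.

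Let $m(\tau,\cdot)$ be a large constant times the spatial maximal function of $(1_{\mathcal C}|\nabla E|)(t-\tau,\cdot)$. Then $\|m\|_{L^4}\lesssim\kappa$. At all positions reached by the characteristics,
$$|E(t-\tau,y)-E(t-\tau,y')|\le|y-y'|\big(m(\tau,y)+m(\tau,y')\big).$$
Define
$$\Theta(\tau,v)=\int_0^\tau\tau'm(\tau',X(\tau',v))\,d\tau',\qquad\mathcal G_\tau=\{|v|\le V:\ \Theta(\tau,v)\le1/8\}.$$
We have
$$X(\tau,v)=x-\tau v\pm\int_0^\tau(\tau-\tau')E(t-\tau',X(\tau',v))\,d\tau'.$$
For $v,w\in\mathcal G_\tau$, put $D(\tau')=(X(\tau',v)-X(\tau',w))/\tau'$. Then
$$\sup_{\tau'\le\tau}|D(\tau')+v-w|\le\tfrac14\sup_{\tau'\le\tau}|D(\tau')|.$$
It follows that $|X(\tau,v)-X(\tau,w)|\ge\frac23\tau|v-w|$. So the image of Lebesgue measure on $\mathcal G_\tau$ under $X(\tau,\cdot)$ has density at most $C\tau^{-3}$.

This bound also controls the exceptional velocities. By Hölder's inequality,
$$\frac18|B_V\setminus\mathcal G_T|\le\int_0^T\tau\int_{\mathcal G_\tau}m(\tau,X)\,dv\,d\tau\le C_V\int_0^T\tau^{1/4}\|m(\tau)\|_{L^4}d\tau\le C_VT\kappa.$$
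Bound $\sigma$ by its supremum when $v\notin\mathcal G_T$ or $\tau<\tau_0$. Elsewhere use the density bound and Cauchy–Schwarz. ∎

### A.3. Velocity averaging

We use the following theorem of DiPerna and Lions [DL1]. Let $B$ be a ball and $\zeta\in C_c^\infty(B)$. If $(\partial_t+v\cdot\nabla_x)z=z_0+\nabla_v\cdot z_1$ on $\mathbb R\times\mathbb R^3\times B$, then
$$\Big\|\int z\zeta\,dv\Big\|_{H^{1/4}(\mathbb R^4)}\le C_\zeta\|(z,z_0,z_1)\|_{L^2(\mathbb R^4\times B)}. \tag{A.8}$$
The next lemma is a bounded version of the compactness of the gain term due to Lions [Li].

**Lemma A.3.** *Let $\mathbf F^i\ge0$ solve the kinetic equations with forces $E^i$. Suppose that $\|\mathbf F^i\|_{\infty,k}$ is uniformly bounded and that $E^i\to E$ locally uniformly. Then a subsequence converges weakly-$*$ to a solution $\mathbf F$ with force $E$. Moreover, $\nu[F^i_a]\to\nu[F_a]$ and $Q^+(F^i_a,F^i_b)\to Q^+(F_a,F_b)$ strongly in $L^2_{\rm loc}$.*

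*Proof.* By (A.8), localization and density, $\int F_a^i\zeta\,dv$ converges in $L^2_{\rm loc}(dt\,dx)$ whenever $\langle v\rangle^{-k}\zeta\in L^1$. This covers $\nu[F_a^i]$.

Fix $v$, and put $\bar a(e)=\int_0^\infty a(v+re)\,r\,dr$. By (A.1),
$$Q^+(a,b)(v)=2\int_{\mathbb S^2}\bar a\,\mathcal R\bar b\,de,$$
where $\mathcal R$ is integration over the orthogonal great circle. Its eigenvalues on spherical harmonics are $2\pi P_l(0)$, where $P_l$ is the Legendre polynomial, and they tend to zero. Thus $Q^+(F^i_a,F^i_b)(v)$ is uniformly approximated by finite sums of products of velocity averages. Dominated convergence in $v$ gives the strong convergence, and we can pass to the limit in the equations. ∎

### A.4. Linearized semigroups

The spectral theory of the linearized Boltzmann equation [EP, UY] gives the following bounds on $L^2_v$. For $\mathcal B(\xi)=-iv\cdot\xi-\mathcal L_1$ and $|\xi|\le2R$,
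$$\|e^{t\mathcal B(\xi)}\|\le Ce^{-c|\xi|^2t},\qquad\|e^{t\mathcal B(\xi)}(\mathbf I-\mathbf P)\|\le C\big(|\xi|e^{-c|\xi|^2t}+e^{-ct}\big), \tag{A.9}$$
with constants depending on $R$.

**Lemma A.4.** $0<\lambda_*\le16\sqrt\pi/3<\nu_0$.

*Proof.* Exponential decay of $U(t)$ in $\mathcal Y$ is proved in [LYZ, Section 3].

For the upper bound, take $\hat g(0,\xi)$ proportional to $(e\cdot v)\sqrt\mu$, where $e$ is a unit vector orthogonal to $\xi$. By reflection symmetry the charge remains zero. As $\xi\to0$, the evolution converges strongly to $e^{-t\mathcal L_2}$. By Jensen's inequality,
$$|e^{-t\mathcal L_2}v_1\sqrt\mu|_2\ge\exp\big(-t\langle\mathcal L_2v_1\sqrt\mu,v_1\sqrt\mu\rangle\big).$$
Finally,
$$\langle\mathcal L_2v_1\sqrt\mu,v_1\sqrt\mu\rangle=\frac\pi6\iint|v-v_*|^3\mu\mu_*\,dv\,dv_*=\frac{16\sqrt\pi}3<4\sqrt{2\pi}.\qquad∎$$
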